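\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cus}{Cus}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hC}{\widehat C}
\newcommand{\sU}{\mathsf U}
\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\epsilon}

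\title[On Dade's conjecture for simple groups of type $\mathrm A$]{On Dade's conjecture for simple groups of type $\mathrm A$ at primes dividing the order of the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20 (20C33)}
\keywords{Dade's conjecture, Uno's conjecture, Character Triple Conjecture, special linear group, special unitary group}

\begin{document}
\begin{abstract}
Let $\ell\geq5$ be a prime dividing $q-\eps$. We prove Uno's refinement of Dade's projective conjecture for all $\ell$-blocks of $\SL_n(\eps q)$, including the case where $\ell$ divides the order of the centre. The underlying bijection is equivariant for all automorphisms and preserves Clifford obstructions. We deduce Sp\"ath's Character Triple Conjecture for a class of blocks that contains the principal block. The non-toral $\ell$-subgroups are controlled by a computation in symplectic groups of characteristic $\ell$.
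\end{abstract}
\maketitle

\section{Introduction}
Dade's projective conjecture \cite{Dad94} is a common generalisation of the Alperin--McKay conjecture and the Alperin weight conjecture. It accounts for the characters of every height in a block.

Let $\ell$ be a prime and $S$ a finite group with $\mathrm O_\ell(S)\leq \mathrm Z(S)$. Consider pairs $(\sigma,\psi)$, where $\sigma$ is a chain $\mathrm O_\ell(S)=Q_0<\dots<Q_m$ of $\ell$-subgroups and $\psi\in\Irr(S_\sigma)$. The pair \emph{belongs to} the block $\bl(\psi)^S$. For a block or set of blocks $B$, let $\cC^+(B)$ and $\cC^-(B)$ be the sets of $S$-classes of pairs belonging to $B$ with $m$ even and $m$ odd, respectively. For an irreducible character $\chi$ of a finite group $X$, let $\rho(\chi)$ be the class of $|X|/\chi(1)$ in
\[\mathsf R=\mathbb Q^\times/\{\pm u\mid u\in1+\ell\mathbb Z_{(\ell)}\}.\]
If $B$ has non-central defect groups, Dade predicts a bijection $\cC^+(B)\to\cC^-(B)$ that preserves the defect of $\psi$ and the underlying character of $\mathrm Z(S)$. Uno \cite{Uno} incorporates the congruences of Isaacs and Navarro by asking that $\rho(\psi)$ be preserved. Sp\"ath's Character Triple Conjecture \cite[Conjecture 6.3]{Sp17} asks for an equivariant bijection that gives block isomorphic character triples. It is the inductive condition in her reduction of Dade's conjecture to quasi-simple groups.

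Write $\SL_n(-q)=\mathrm{SU}_n(q)$ and $\GL_n(-q)=\mathrm{GU}_n(q)$. Brough and Sp\"ath \cite{BS} proved the Alperin--McKay conjecture for $\SL_n(\eps q)$ when $\ell\nmid3q(q-\eps)$. This paper treats characters of all heights, at the primes dividing $q-\eps$. The essential case is $\ell\mid n$, where $\ell$ divides the order of the centre.

\begin{thm}\label{A}
Let $n\geq3$, $\eps\in\{\pm1\}$, and let $\ell\geq5$ be a prime dividing $q-\eps$. Let $B$ be an $\ell$-block of $S=\SL_n(\eps q)$ with non-central defect groups.
\begin{enumerate}
\item Dade's projective conjecture with Uno's refinement holds for $B$.
\item Suppose that $B$ is covered by $(q-\eps)_{\ell'}$ blocks of $\GL_n(\eps q)$, as is the case for the principal block. Then the Character Triple Conjecture holds for $B$, with a bijection that preserves $\rho$.
\end{enumerate}
\end{thm}

In type $\mathrm A$ the inductive Alperin--McKay condition is now known by work of Ruhstorfer \cite{Ruh}, and the inductive blockwise weight condition by work of Feng, Li and Zhang \cite{FLZ}. A proof of the numerical weight conjecture for all finite groups has been announced in \cite{OAI}. These results do not separate the positive heights, and we do not use them. An \cite{An} verified Uno's invariant conjecture for general linear and unitary groups in non-defining characteristic. Rossi \cite{Ros} related Dade's and Sp\"ath's conjectures to generalised Harish-Chandra theory, under hypotheses that exclude the primes dividing $|\mathrm Z(S)|$. At those primes there are elementary abelian subgroups of $S/\mathrm Z(S)$ that lie in no torus, and Levi subgroups no longer control the local structure.

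Theorem \ref{A} follows from an equivariant statement that needs no hypothesis on the block or on its stabiliser. Let $G=\GL_n(\eps q)$ and $A=G\rtimes E$, where $E$ is the group of field and graph automorphisms. The stabiliser in $A/S$ of the $S$-class of $(\sigma,\psi)$ is $A_{\sigma,\psi}/S_\sigma$. The \emph{Clifford obstruction} of the pair is the class in the second cohomology of this group that obstructs the extension of $\psi$ to $A_{\sigma,\psi}$.

\begin{thm}\label{B}
Let $S$ and $\ell$ be as in Theorem \ref{A}, and let $\mathcal B$ be the set of all $\ell$-blocks of $S$ with non-central defect groups. There is an $A$-equivariant bijection $\cC^+(\mathcal B)\to\cC^-(\mathcal B)$ that preserves $\rho$, the character of $\mathrm Z(S)$, the $G$-orbit of the block, and the Clifford obstruction.
\end{thm}

This falls short of the full inductive condition in type $\mathrm A$. For blocks outside Theorem \ref{A}(b) we do not prove the compatibility with block induction, and the primes $2$ and $3$ are not treated.

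The non-toral subgroups bring in the groups $\Sp_{2j}(\ell)$ with $\ell^j\mid n$. We therefore need the conjecture for these groups in their \emph{defining} characteristic, together with the action of similitudes. We prove what is needed in Theorem \ref{classical}. Its starting point is the Clifford theory of parabolic subgroups used by Olsson and Uno \cite{OU} for general linear groups. The case of $\Sp_4$ is due to An, Himstedt and Huang \cite{AHH}.

Section \ref{s2} sets up the Grothendieck group in which the alternating sums are computed. Section \ref{s3} deals with classical groups over $\F_\ell$. The diagonalisable subgroups are treated in Section \ref{s4}, where the Clifford theory of \cite{BS} is used, and the other subgroups in Section \ref{s5}. The main theorems are proved in Section \ref{s6}.

\section{Alternating sums and labelled categories}\label{s2}
We record a cancellation rule, fix the notation for type $\mathrm A$, and explain how to pass from $G$ to $S$.

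\subsection{M\"obius elements}
If a finite group $H$ acts on a poset $\mathcal P$, let $\Lambda(\mathcal P)=\sum_\sigma(-1)^{|\sigma|}\sigma$ be the virtual $H$-set of its chains, the empty chain included. It depends only on the $H$-homotopy type of $\mathcal P$. A sum $\sum_\omega y_\omega$ over an $H$-set, with $y_\omega$ in the Burnside ring of $H_\omega$, means the sum of the induced elements over orbit representatives.

For an $\F_\ell H$-module $U$, let $\mu(U)$ be the signed sum of those chains of non-zero subspaces that end in $U$, and put $\mu(0)=1$. Thus $\mu(U)=-1$ for a line. If $\mathcal P$ is a poset of non-trivial elementary abelian $\ell$-groups closed under non-trivial subgroups, then $\Lambda(\mathcal P)=1+\sum_{U\in\mathcal P}\mu(U)$.

\begin{lm}\label{crapo}
We have $\mu(U)=\mu(U^*)$, and $\sum_{K\leq U}\mu(K)=0$ if $U\neq0$. If $K$ is a submodule of $U$, then
\[\mu(U)=\sum_{K'\,:\,U=K\oplus K'}\mu(K)\mu(K').\]
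\end{lm}
\begin{proof}
The number of fixed points of $H'\leq H$ on $\mu(U)$ is the M\"obius number of the lattice of $H'$-submodules of $U$. On fixed points the first two statements are standard, and the third is Crapo's complementation formula \cite{Cra} for a modular lattice.
\end{proof}

\subsection{Notation for type $\mathrm A$}
Throughout, $\ell\geq5$ divides $q-\eps$, and $p$ is the prime dividing $q$. Put $G_m=\GL_m(\eps q)$, acting on $V_m=\F^m$. Here $\F=\F_q$ if $\eps=1$, while $\F=\F_{q^2}$ and $V_m$ carries the standard Hermitian form if $\eps=-1$. The group $E$ is generated by the automorphism $F_p$ of $\F$ and, if $\eps=1$, by the inverse transpose $\gamma$. Let
\[T_d=\{x\in\overline\F{}^\times\mid x^{(\eps q)^d}=x\},\qquad C=T_1,\qquad \hC=\Irr(C),\qquad\Gamma=\hC\rtimes E.\]
We identify $C$ with $\mathrm Z(G)$ and, through the determinant, with $G/S$. Its subgroup of order $\ell$ is denoted by $C[\ell]$. Write $|C|_\ell=\ell^a$ and $n_\ell=\ell^k$.

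The following facts are in \cite{FS} and \cite{GM}. Let $\Theta$ be the direct limit of the groups $\Irr(T_d)$ under the norm maps. The \emph{degree} of $\theta\in\Theta$ is the length of its orbit under $\theta\mapsto\theta^{\eps q}$. The characters $\chi_\lambda\in\Irr(G_m)$ are indexed by the partition-valued functions $\lambda$ on the orbits $o$ with $\sum_o|o||\lambda(o)|=m$. This indexing is $\Gamma$-equivariant, where $\eta\in\hC$ acts by multiplication with $\eta\circ\det$. In $\mathsf R$ we have $q=1$ and $(\eps q)^j-1=j(q-\eps)$. So the hook formula gives
\begin{equation}\label{hook}
\rho(\chi_\lambda)=\prod_o\ \prod_{h\text{ hook length of }\lambda(o)}h\,|o|\,(q-\eps).
\end{equation}
We call $\chi_\lambda$ \emph{cuspidal} if $\lambda$ is supported on the orbit of one $\theta\in\Irr(T_m)$ of degree $m$. Its central character is then $\theta|_C$. In general the central character is the product of those of the orbits $o$, taken with multiplicities $|\lambda(o)|$.

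The $\ell$-blocks of $G_m$ are labelled by the multisets $s$ of $m$ elements of $\Theta$ of $\ell'$-order that are stable under $\theta\mapsto\theta^{\eps q}$. The label of $\chi_\lambda$ consists of the $\theta_{\ell'}$, with each $\theta\in o$ counted $|\lambda(o)|$ times. If $o$ has multiplicity $m_o$ in $s$, a Sylow $\ell$-subgroup of $\prod_o\GL_{m_o}((\eps q)^{|o|})$ is a defect group.

A subgroup $X\leq G$ is \emph{admissible} if $\mathrm C_G(Q)\leq X$ for some normal $\ell$-subgroup $Q$ of $X$. For $\chi\in\Irr(X)$ the block $\bl(\chi)^G$ is then defined, and it is induced from any block of $\mathrm C_G(Q)$ below $\chi$.

\begin{lm}\label{blocks}\leavevmode
\begin{enumerate}
\item Let $\prod_i\GL_{m_i}((\eps q)^{d_i})$ be the centraliser in $G$ of an abelian $\ell$-subgroup. Its block with labels $s_i$ induces to the block labelled by the union of the $s_i^{(\eps q)^j}$, $0\leq j<d_i$.
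\item Let $n=\ell^jm$, and let $Q\leq G_{\ell^j}$ be an $\ell$-group. Suppose that $Q$ has a normal abelian subgroup $Q_0$, with eigenvalues in $C$, whose common eigenspaces are lines permuted regularly by $Q/Q_0$. Then the block of $\mathrm C_G(Q\otimes1)=1\otimes G_m$ with label $s^{\ell^j}$ induces to the block labelled by $\ell^j$ copies of $s$.
\end{enumerate}
\end{lm}
\begin{proof}
Part (a) is \cite[Th\'eor\`eme 3.2]{BM}. In (b), let $e=\sum_xe_xx$ be the block idempotent of $G_m$ with label $s$, in characteristic $\ell$. The group $Q/Q_0$ permutes the $\ell^j$ factors $G_m$ of $\mathrm C_G(Q_0)$ regularly. Hence $\Br_Q(e\otimes\dots\otimes e)=\sum_xe_x^{\ell^j}x$, which is the Galois conjugate idempotent with label $s^{\ell^j}$. Now apply (a) to $Q_0$.
\end{proof}

\subsection{Labelled categories}
A finite semisimple $\mathbb C$-linear category with an action of $\Gamma$ is determined, up to equivariant equivalence, by its $\Gamma$-set of simple objects $x$ and their obstruction classes in $\mathrm H^2(\Gamma_x,\mathbb C^\times)$. We call it \emph{untwisted} if these classes vanish. It is \emph{labelled} if every simple object is given, $\Gamma$-equivariantly, an element $\rho\in\mathsf R$, a character $\nu\in\Irr(\mathrm Z(G))$ and a block label $s$ of $G$. The Grothendieck group $\mathcal K$ of labelled categories under direct sum is free on the indecomposable ones. So two labelled categories with the same class are equivalent.

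For an $A$-set $\Omega$ with admissible stabilisers $G_\omega$, let $[\Omega]$ be the category of $G$-equivariant vector bundles on $\Omega$. Its simple objects are the $G$-classes of pairs $(\omega,\chi)$ with $\chi\in\Irr(G_\omega)$. They are labelled by $\rho(\chi)$, the central character and $\bl(\chi)^G$. Sending the other orbits to zero, we obtain an additive map from the Burnside ring of $A$ to $\mathcal K$.

\begin{lm}\label{descent}
Let $\mathcal B$ be an $A$-stable set of blocks of $S$. Let $\Omega^\pm$ be the sets of chains of even and odd length from the introduction. Suppose that the parts of $[\Omega^+]$ and $[\Omega^-]$ labelled by blocks covering $\mathcal B$ are equivalent. Then there is a bijection $\cC^+(\mathcal B)\to\cC^-(\mathcal B)$ with the properties in Theorem \ref{B}.
\end{lm}
\begin{proof}
An $S$-equivariant bundle is the same as a $G$-equivariant module over the algebra of functions on $G/S$. This algebra is the sum of the characters in $\hC$. So the $S$-equivariant bundles are the $\hC$-equivariant objects of $[\Omega^\pm]$, and $G/S$ acts by rescaling the equivariant structure. We obtain an $A/S$-equivariant equivalence of categories of $S$-equivariant bundles. It gives an equivariant bijection of simple objects that preserves obstruction classes, and these are the Clifford obstructions.

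Let $\chi\in\Irr(G_\sigma)$ lie over $\psi\in\Irr(S_\sigma)$. As $G_\sigma/S_\sigma$ is cyclic, $\chi(1)/\psi(1)=|\hC_\chi|/|C:\det G_\sigma|$. Hence $\rho(\psi)=\rho(\chi)|\hC_\chi|/|C|$. If $Q$ is the last term of $\sigma$ and $e$ is a $G$-stable sum of block idempotents of $S$, then $\Br_Q(e)$ selects $\chi$ exactly when it selects $\psi$. So $\bl(\chi)^G$ covers $\bl(\psi)^S$. The labels therefore determine the remaining data.
\end{proof}

\section{Classical groups in characteristic $\ell$}\label{s3}
In this section all spaces are over $\F_\ell$. Only Corollary \ref{symp} is used later. We compute in $\mathbb Z[\mathsf R]$, with $t$ and $y$ the classes of $\ell$ and $2$ and with $t^{1/4}$ adjoined. Put $Y=4y$, where $4$ is an integer coefficient.

Fix $\iota\in\F_\ell^\times$. Let $V$ be a non-degenerate symplectic space (type $\eta=+1$) or orthogonal space (type $\eta=-1$), with isometry group $I(V)$. If the similitude group of $V$ acts on $\Omega$, let $\cZ(V;\Omega)$ be the sum of the $\rho(\chi)$ over those $I(V)$-classes of pairs $(\omega,\chi)$, $\chi\in\Irr(I(V)_\omega)$, that are fixed by the similitudes with multiplier $\iota$. It is zero if there is no such similitude. The zero space admits every multiplier. Only the square class of $\iota$ matters. Summing over the isometry classes of type $\eta$ and dimension $v$, define
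\[d^\eta_v=\sum_V\cZ\Bigl(V;\sum_{U\text{ totally isotropic}}\mu(U)\Bigr),\qquad b^\eta_v=\sum_V\cZ(V;\mu(V)).\]
Let $d^\eta(z)$ and $b^\eta(z)$ be their generating series. Applying Lemma \ref{crapo} to the radical of each $K$ in $\sum_{K\leq V}\mu(K)=0$, and using Witt's theorem, we get
\begin{equation}\label{inverse}
b^\eta(z)\,d^\eta(z)=1.
\end{equation}

\begin{thm}\label{classical}
We have $d^+(z)=1/(1-z^2)$. Moreover $d^-(z)$ equals
\[1-z^2+Y\frac{z(1+z)}{1-z}\quad\text{or}\quad1-z^2+Y\frac{z^2}{1-z^2},\]
according as $\iota$ is a square or not.
\end{thm}

We use the power series
\[\vartheta_j=t^{-j^2/2}x^{2j},\qquad\Pi_j=\prod_{i=1}^j(1-\vartheta_i),\qquad\Pi=\Pi_\infty,\qquad\Xi=\prod_{j\geq1}\frac{1-\vartheta_j}{1-\ell\vartheta_j}.\]
The \emph{weight} of a character $\chi$ of a reductive group of dimension $\delta$ over $\F_\ell$ is $\rho(\chi)t^{-\delta/2}$. Jordan decomposition preserves weights. A unipotent character of $\GL_m(\pm\ell^d)$, indexed by a partition with column lengths $c_i$, has weight $\prod_it^{-dc_i^2/2}$.

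\subsection{General linear groups}
Let $g_u$ be the sum of the $\rho(\chi)$ over the classes of pairs $(\omega,\chi)$ for the virtual $\GL(U)$-set $\mu(U)$, where $\dim U=u$. For a sequence $f=(f_u)_{u\geq0}$ put $(g*f)_u=\sum_ig_if_{u-i}$. The next lemma refines the count in \cite{OU}.

\begin{lm}\label{gl}
We have $g_u=1-\ell$ for $u\geq1$. If $f_u=\vartheta_u(g*f)_u$ for all $u$, then $\sum_uf_u=f_0/\Xi$.
\end{lm}
\begin{proof}
For the stated values of $g_u$, the partial sums $h_u$ of $f$ satisfy $(1-\vartheta_u)h_u=(1-\ell\vartheta_u)h_{u-1}$. So the first assertion implies the second.

Let $U\leq V$ have dimensions $u$ and $v$. Let $\varphi(v,u)$ be the sum defined like $g_u$, but for the parabolic subgroup $P_U$ of $\GL(V)$. The characters of its unipotent radical correspond to the maps $U\to V/U$, and they extend to their stabilisers. Apply Lemma \ref{crapo} to the kernel $K$ of such a map. The maps of rank $u'$, each with a complement to its kernel, form one orbit. The stabiliser is the product of $\GL(K)$ and the stabiliser of the image in $\GL(V/U)$. Thus
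\[\varphi(v,u)=t^{u(v-u)}\sum_{u'}g_{u-u'}\varphi(v-u,u').\]
Hence $f_u=\sum_v\varphi(v,u)\vartheta_v$ satisfies $f_u=\vartheta_u(g*f)_u$. Lemma \ref{crapo} gives $\sum_uf_u=1$. Jordan decomposition expresses $f_0$ as the product over $j$ of the zeta function of $\mathbb G_m$ at $\vartheta_j$, so $f_0=\Xi$. These relations determine each $g_v$ from the earlier ones, and the stated values satisfy them.
\end{proof}

\subsection{A sum over partitions}
Let $U\leq V$ be totally isotropic of dimension $u$, and let $\varphi(v,u)$ now denote the contribution of such subspaces to $d_v^\eta$. Put
\[f_u=\sum_v\varphi(v,u)t^{-v(v+\eta)/4}x^v.\]
Then $Z^\eta:=f_0$ is the generating series of the weights of the $\iota$-fixed characters of the groups $I(V)$. Define
\[a_c=t^{-c(c+1)/4}x^c,\qquad a'_c=t^{-c(c-1)/4}x^c,\]
so that $a_ca'_c=\vartheta_c$ and $a'_c=xa_{c-1}$. For a partition $c$ with columns $c_1\geq c_2\geq\cdots$, put $a^+(c)=a_{c_1}a'_{c_2}a_{c_3}\cdots$ and $a^-(c)=a'_{c_1}a_{c_2}a'_{c_3}\cdots$.

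\begin{prop}\label{partitions}
We have
\[Z^\eta/\Xi=\sum_ca^\eta(c)\prod_{i\text{ odd}}d^\eta_{c_i-c_{i+1}}\prod_{i\text{ even}}d^{-\eta}_{c_i-c_{i+1}}.\]
\end{prop}
\begin{proof}
Let $W=U^\perp/U$ have dimension $w=v-2u$. The unipotent radical $N$ of $P_U$ is a central extension of $U\otimes W$ by a group of order $\ell^{u(u+\eta)/2}$. The characters of that group are the forms $\beta$ of type $-\eta$ on $U^*$.

Apply Lemma \ref{crapo} to the radical of $\beta$. This splits $U$ as $U_1\oplus U'$, with $\beta$ non-degenerate on $U_1^*$. The characters of $N$ over $\beta$ are the products of the Heisenberg character of $U_1\otimes W$ with the linear characters of $U'\otimes W$. They extend canonically to their stabilisers, by the Weil representation \cite{Ger}.

The linear characters are the maps $U'\to W$. Apply Lemma \ref{crapo} first to the kernel $U_0$ of such a map, and then to the radical $U_3$ of its image, with non-degenerate complement $U_2$. By Witt's theorem the orbits of the resulting data are classified by the dimensions $u_i$ and the isometry classes of $U_1$ and $U_2$. The stabiliser in the Levi complement is $\GL(U_0)\times I(U_1)\times I(U_2)\times P_{U_3}$, where $P_{U_3}\leq I(U_2^\perp\cap W)$. A similitude that fixes the data acts by an inner automorphism on the first factor. On the other three it acts by similitudes whose multipliers lie in the square class of its own. Therefore
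\[\varphi(v,u)=\sum_{u_0+u_1+u_2+u_3=u}t^{u(u+\eta)/2+uw-u_1w/2}\,g_{u_0}b^{-\eta}_{u_1}b^\eta_{u_2}\,\varphi(w-u_2,u_3).\]

Let $T$ be the substitution $x\mapsto t^{-1/2}x$. Define operators $X_m=t^{-m/4}x^mT$ for even $m$ and $X_m=t^{-(m+\eta)/4}x^mT$ for odd $m$, and put
\[R^{(i)}_r=\sum_{u_1+u_2=r}b^{-\eta}_{u_1}b^\eta_{u_2}X_{2i}^{u_1}X_{2i+1}^{u_2}.\]
The recursion becomes $f_u=\vartheta_u\sum_rR^{(0)}_r(g*f)_{u-r}$. Since $X_{m+2}=\vartheta_1X_m$ and $\vartheta_{j+r}T^r=\vartheta_rT^r\vartheta_j$, we have $\vartheta_{j+r}R^{(i)}_r=R_r^{(i+1)}\vartheta_j$. Define $f^{(0)}=f$ and $f^{(i+1)}_u=\vartheta_u(g*f^{(i)})_u$. Induction on $i$ gives $f^{(i)}_u=\sum_rR_r^{(i+1)}f_{u-r}^{(i+1)}$. Summing over $u$ and using \eqref{inverse}, we obtain
\[\sum_uf_u^{(i)}=d^\eta(X_{2i+1})\,d^{-\eta}(X_{2i})\sum_uf_u^{(i-1)}\qquad(i\geq1).\]
By definition $\sum_uf_u=d^\eta(X_1)\cdot1$. The sequences $f^{(i)}$ converge $x$-adically to the solution of the recursion in Lemma \ref{gl} with initial term $Z^\eta$. Hence
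\[Z^\eta/\Xi=\cdots d^{-\eta}(X_4)\,d^\eta(X_3)\,d^{-\eta}(X_2)\,d^\eta(X_1)\cdot1.\]
Finally, let $c$ have $m_i=c_i-c_{i+1}$ rows of length $i$. The sum of $\min(\lambda,\lambda')$ over all ordered pairs of rows $\lambda,\lambda'$ is $\sum c_i^2$, and the number of odd rows is $c_1-c_2+c_3-\cdots$. This gives $\cdots X_2^{m_2}X_1^{m_1}\cdot1=a^\eta(c)$.
\end{proof}

\subsection{The characters of the classical groups}
We recall Lusztig's families in terms of columns; see \cite[Chapters 4 and 13]{Lus} and \cite[\S3.4]{Ach}.

A symplectic partition $c$ is special if each pair $(c_{2i-1},c_{2i})$ consists of two even numbers or of two equal odd numbers. In that case let $m(c)$ be the number of $i$ for which $c_{2i}$ is even and exceeds $c_{2i+1}$. The family of $c$, in type $\mathrm B$ or $\mathrm C$, consists of $4^{m(c)}$ unipotent characters. Each has weight $y^{m(c)}a^+(c)x^{-|c|}$.

An orthogonal partition $c$ of even size is special if $c_1$ is even and $(c_2,c_3,\dots)$ is special symplectic. In that case let $m(c)$ be the number of $i$ for which $c_{2i-1}$ is even and exceeds $c_{2i}$. If $m(c)>0$, each of $\SO^+$ and $\SO^-$ has a family of $4^{m(c)-1}$ characters, with denominator $2^{m(c)-1}$, and these extend to the full orthogonal group. If $m(c)=0$, we call the characters \emph{degenerate}; they give a single character of $\mathrm O^+$. The zero space counts as degenerate.

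The generating series of the weights of unipotent characters are thus
\[\sU_+=\sum_cY^{m(c)}a^+(c),\qquad\sU_-=\sum_cY^{m(c)}a^-(c),\]
summed over the two kinds of special partitions. Let $\sU_0$ be the part of $\sU_-$ with $m(c)=0$.

\begin{lm}\label{jordan}
If $\iota$ is a square, then $Z^+/\Xi=\Pi\,\sU_+\sU_-$ and $Z^-/\Xi=\Pi\,(\sU_-^2+Yx\,\sU_+^2)$. Otherwise $Z^\pm/\Xi=\Pi\,\sU_\pm\sU_0$.
\end{lm}
\begin{proof}
By Jordan decomposition, the characters correspond to pairs consisting of a semisimple element $s$ of the dual group and a unipotent character of its full centraliser; see \cite[\S2.6]{GM}, and \cite[Proposition 1.7]{AMR} for even orthogonal groups. The eigenvalues other than $\pm1$ are parametrised by the closed points of $\mathbb A^1\setminus\{\pm2\}$. They contribute $\prod_j(1-\vartheta_j)^2/(1-\ell\vartheta_j)=\Xi\,\Pi$. The eigenspaces $V_+$ and $V_-$ for $1$ and $-1$ contribute $\sU_+\sU_-$, $\sU_-^2$ and $\sU_+^2$ in types $\mathrm C$, $\mathrm D$ and $\mathrm B$. In type $\mathrm B$ there are two isometry classes and $\mathrm O=\{\pm1\}\times\SO$, which accounts for the factor $Yx$.

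Now let $\iota$ be a non-square, so that type $\mathrm B$ does not occur. We must show that the fixed characters are those whose unipotent label on $V_-$ is degenerate. For $\Sp$ this is the usual description of the orbits of diagonal automorphisms. For the same reason, in type $\mathrm D$ a character $\psi$ of $\SO$ is moved by the diagonal automorphism exactly when both labels are non-degenerate. In that case four characters of $\mathrm O$ lie over the orbit of $\psi$, so $\psi$ extends to $\mathrm O$ and none of the four is fixed. If both labels are degenerate, then $\psi$ induces irreducibly to a fixed character of $\mathrm O$.

In the remaining case $\psi$ extends both to $\mathrm O$ and to the connected similitude group. The extensions to $\mathrm O$ are fixed exactly when an extension $\widetilde\psi$ to the latter group is stable under reflections. That group has connected centre, so its Jordan decomposition is equivariant \cite[Theorem 3.1]{CS13}. A lift $\widetilde s$ of $s$ to the Clifford group is centralised by a reflection in $V_+$ and is sent to $-\widetilde s$ by a reflection in $V_-$. Choose the reflection in the eigenspace with the non-degenerate label. In the first case it fixes $\widetilde\psi$. In the second it multiplies $\widetilde\psi$ by a non-trivial linear character that is trivial on $\SO$, and so moves it.
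\end{proof}

\subsection{Proof of Theorem \ref{classical}}
Proposition \ref{partitions} determines each $d_v^\eta$ from $Z^\eta$ and the $d^\pm_{v'}$ with $v'<v$. So it suffices to check that the proposed values turn its right-hand side, which we call $H^\eta$, into the series of Lemma \ref{jordan}. Put $\kappa_j=1$ for even $j$ and $\kappa_j=Yx$ for odd $j$, and define
\begin{equation}\label{w}
\sw_{-1}=\sw_0=1,\qquad\sw_j=(1-\vartheta_j)\sw_{j-2}+\kappa_ja_j\sw_{j-1}.
\end{equation}
Let $r_j$ and $s_j$ be the parts of $\sU_+$ and $\sU_-$ with $c_1\leq j$. Removing the first one or two columns gives, for even $j>0$,
\[(1-\vartheta_{j-1})r_{j-1}=r_{j-2},\qquad r_j=r_{j-1}+a_js_j,\qquad s_j=s_{j-2}+a'_j(a_js_j+Yr_{j-1}).\]
Hence $\Pi_jr_j=\sw_j$ and $\Pi_js_j=\sw_{j-1}$ for even $j$. So $\sw_j$ tends to $\Pi\sU_+$ along even $j$ and to $\Pi\sU_-$ along odd $j$. Setting $Y=0$ shows that $\sU_0=\prod_{j\text{ even}}(1-\vartheta_j)^{-1}$.

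Let $e_j$ be the part of $H^+$ with $c_1=j$, and put
\[H_j=\sum_{i\leq j}e_i,\qquad o_j=\sum_{\substack{i\leq j\\ i\equiv j\ (2)}}a'_i\sum_rd^-_re_{i-r}.\]
Then $e_j=a_jo_j$, $H^+=\lim H_j$ and $H^-=\lim(o_j+o_{j-1})$. Also $o_0=H_0=1$, and terms with negative index vanish.

If $\iota$ is a square, the formula for $d^-$ gives, for $j\geq1$,
\begin{equation}\label{o}
(1-\vartheta_j)o_j-(1-\vartheta_{j-1})o_{j-2}=Ya'_j(H_{j-1}+H_{j-2}),\qquad H_j-H_{j-1}=a_jo_j.
\end{equation}
We claim that the solution is $o_j=\kappa_j\sw_{j-1}^2/\Pi_j$ and $H_j=\sw_j\sw_{j-1}/\Pi_j$. The second equation is \eqref{w}, and the first is immediate for $j=1$. For $j\geq2$ its left-hand side is
\[\frac{\kappa_j}{\Pi_{j-1}}\bigl(\sw_{j-1}^2-(1-\vartheta_{j-1})^2\sw_{j-3}^2\bigr)=\frac{\kappa_j\kappa_{j-1}a_{j-1}}{\Pi_{j-1}}\,\sw_{j-2}\bigl(\sw_{j-1}+(1-\vartheta_{j-1})\sw_{j-3}\bigr).\]
This equals the right-hand side, since $\kappa_j\kappa_{j-1}a_{j-1}=Ya'_j$. In the limit, $H^+=\Pi\sU_+\sU_-$ and $H^-=\Pi(\sU_-^2+Yx\sU_+^2)$.

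If $\iota$ is not a square, all columns are even. For even $j>0$, the equations \eqref{o} hold with $H_{j-1}+H_{j-2}$ replaced by $H_{j-2}$, and $H_{j-1}=H_{j-2}$. By \eqref{w} their solution is $o_j=\sw_{j-1}/\Pi'_j$ and $H_j=\sw_j/\Pi'_j$, where $\Pi'_j$ is the product of the factors of $\Pi_j$ with even index. In the limit $H^\pm=\Pi\sU_\pm\sU_0$. \qed

\medskip
Let $U$ be symplectic of dimension $2j$. Consider the classes of pairs $(\omega,\chi)$ for $\mu(U)$ as a virtual set, labelled by $\rho$, on which $\F_\ell^\times$ acts through similitudes. Denote it by $B_j$ when the acting group is $\Sp(U)$, and by $N_j$ when it is $U\rtimes\Sp(U)$.

\begin{cor}\label{symp}
We have $B_1=-1$, $B_j=0$ for $j\geq2$, and $N_j=0$ for $j\geq1$.
\end{cor}
\begin{proof}
By \eqref{inverse}, $b^+(z)=1-z^2$ for every $\iota$. A virtual set for a cyclic group is determined by the numbers of fixed points of the elements. This gives $B_j$.

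There are two orbits on $\Irr(U)$ for $j\geq1$. So $N_j=t^{2j}(B_j+M_j)$, where $M_j$ is defined with the stabiliser of a non-zero linear form; put $M_0=0$. Let $K$ be the kernel of this form and $K_0$ its radical. Apply Lemma \ref{crapo} to $K\leq U$. The complementary lines form one orbit, with stabiliser $\Sp(K/K_0)$. Apply the lemma again to $K_0\leq K$. The complements form the space $\Hom(K/K_0,K_0)$. Its zero contributes $B_{j-1}$ and its non-zero elements contribute $M_{j-1}$, up to inversion of the multiplier, which does not change an $\F_\ell^\times$-set. Hence $M_j=B_{j-1}+M_{j-1}$, and $B_j+M_j=B_0+\dots+B_j=0$ for $j\geq1$.
\end{proof}

\section{Split Levi subgroups and cuspidal characters}\label{s4}
We return to $G=\GL_n(\eps q)$ and show that chains of split Levi subgroups cancel all characters except the cuspidal ones. Cancellation along Harish-Chandra series is also the mechanism of \cite{Ros}.

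\subsection{A model for the characters of $G_m$}
Let $\cD$ be the set of unordered decompositions of $V_n$ as a direct sum of non-zero subspaces, orthogonal if $\eps=-1$. Order it by refinement, with the trivial decomposition as least element. A decomposition $D$ corresponds to a $d$-split Levi subgroup $L_D=\prod G_{m_i}$, where $d=1$ if $\eps=1$ and $d=2$ otherwise. In this way $A$ acts on $\cD$.

\begin{lm}\label{untwisted}
The category $[\cD]$ is untwisted. In particular, so is $\Rep(G)$.
\end{lm}
\begin{proof}
This is clear for $n=1$. For $n\geq2$ we use \cite[Theorem 1.2(b)]{BS}, which for the trivial decomposition is \cite[Theorem 4.1]{CS17}. It says the following. Every $G$-orbit of pairs $(D,\psi)$ with $\psi\in\Irr(S_D)$ contains a pair whose $S$-class has a stabiliser of the form $C_0\rtimes E_0$ in $A/S=C\rtimes E$, and for which $\psi$ extends to $(S\rtimes E)_{D,\psi}$. (The automorphisms used there differ from ours by inner automorphisms of $S$, which does not affect this statement.)

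Here $E_0$ is the full stabiliser in $E$ of the $G$-orbit. Inducing the corresponding bundle from $S$ to $G$ gives a $(\hC\rtimes E_0)$-equivariant object. It is multiplicity free because $G/S$ is cyclic. Each constituent $x$ has $\Gamma_x\leq\hC\rtimes E_0$ and therefore inherits a $\Gamma_x$-equivariant structure.
\end{proof}

Let $\mathcal W_n\subseteq[\cD]$ consist of the bundles whose fibre at each $D$ involves only products of cuspidal characters of the factors of $L_D$. Let $\Cus(D)$ be the part supported on the orbit of $D$. For the trivial decomposition we write $\Cus_n$.

\begin{prop}\label{model}
The labelled categories $\Rep(G_n)$ and $\mathcal W_n$ are equivalent.
\end{prop}
\begin{proof}
By Lemma \ref{untwisted} we only need an equivariant bijection of labelled simple objects. Let $\pi_o$ be the cuspidal character attached to the orbit $o$. Given $\lambda$, let $\prod_o G_{|o|}\wr\mathfrak S_{|\lambda(o)|}$ act on $\bigotimes_o\pi_o^{\otimes|\lambda(o)|}$, with the symmetric groups permuting the tensor factors. Multiply by the character of $\mathfrak S_{|\lambda(o)|}$ indexed by $\lambda(o)$ if $-1$ lies in the kernel of $\pi_o$, and by the conjugate partition otherwise. Then induce to $G_D$.

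By Clifford theory this is a bijection, and it is $E$-equivariant. The character $\eta\circ\det$ takes the value $\eta(-1)^{|o|}$ on a transposition of two factors $G_{|o|}$, and also on $-1\in G_{|o|}$. Our convention on partitions therefore makes the bijection $\hC$-equivariant. It preserves $\nu$ by construction, $\rho$ by \eqref{hook}, and $s$ by Lemma \ref{blocks}(a).
\end{proof}

\subsection{Cancellation}
\begin{prop}\label{split}
Let $\cD'$ be an $A$-stable set of non-trivial decompositions, closed under refinement. Then $[\Lambda(\cD')]=\sum_D\Cus(D)$, where $D$ runs over the orbits on $\cD\setminus\cD'$.
\end{prop}
\begin{proof}
Let $\sigma$ be a chain of decompositions with finest term $D$, where $D$ is trivial if $\sigma$ is empty. We may assume that all parts are coordinate subspaces. Then $G_\sigma=L_D\rtimes W$, where $W$ is a group of permutation matrices that permutes the factors $G_{m_i}$ and commutes with $E$. So $\Rep(G_\sigma)$ is the category of $W$-equivariant objects in $\boxtimes_i\Rep(G_{m_i})$. The group $\Gamma$ acts diagonally, except that $\eta$ also rescales the $W$-structure by $\eta\circ\det$.

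This construction is functorial in the factors. Replace each $\Rep(G_{m_i})$ by $\mathcal W_{m_i}$, using one equivalence for each value of $m_i$. The result is the category of $G_\sigma$-equivariant bundles with cuspidal fibres on $\{D'\mid D'\geq D\}$. The labels are preserved. Indeed, on both sides a simple object is given by a tuple of simple objects and a character $\tau$ of its stabiliser in $W$. Its value of $\rho$ is $\rho(\tau)$ times the product of the values on the tuple, and $\nu$ and $s$ depend only on the labels of the tuple.

Thus $[\Lambda(\cD')]$ is a signed sum over the pairs $(\sigma,D')$ in which $D'$ refines all terms of $\sigma$. If $D'\in\cD'$, adding $D'$ to $\sigma$ or deleting it is an equivariant sign-reversing involution. If $D'\notin\cD'$, then $\sigma$ is empty.
\end{proof}

Let $U$ be an elementary abelian $\ell$-subgroup of $G/C$. Commutators define an alternating form on $U$ with values in $C[\ell]$. As $\ell$ is odd, taking $\ell$-th powers defines a linear map $\pi\colon U\to C/C^\ell$. Let $\cA^1_n$ be the poset of all $U\neq1$. Let $\cA^0_n$ be the subposet where $\pi=0$, and $\cA^{\mathrm s}_n\subseteq\cA_n^0$ the subposet where the form also vanishes.

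Sending $U\in\cA^{\mathrm s}_n$ to its eigenspace decomposition is order preserving. The preimage of $\{D'\mid D'\leq D\}$ has a largest element for each non-trivial $D$. The equivariant fibre theorem \cite{TW} and Proposition \ref{split} give
\begin{equation}\label{As}
[\Lambda(\cA^{\mathrm s}_n)]=\Cus_n.
\end{equation}

\section{Extraspecial subgroups and field extensions}\label{s5}
Let $\Reg_n\subseteq\Cus_n$ be the part indexed by those $\theta$ for which $\theta_{\ell'}$ has degree $n$. We show that the extraspecial subgroups cancel the rest of $\Cus_n$, and that the subgroups with $\pi\neq0$ cancel $\Reg_n$. The subgroups involved are familiar from the work of Alperin and Fong \cite{AF}. The degree of $\theta_\ell$ is always a power of $\ell$, so $\Reg_n=\Cus_n$ if $\ell\nmid n$.

\subsection{Subgroups with a lift of exponent $\ell$}
\begin{prop}\label{A0}
We have $[\Lambda(\cA^0_n)]=\Reg_n$.
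\end{prop}
\begin{proof}
Let $U\in\cA^0_n$ be non-degenerate of rank $2j$. It is the image of an extraspecial group $Q$ of exponent $\ell$ with centre $C[\ell]$. Hence $n=\ell^jm$. Up to conjugacy $V_n=V_{\ell^j}\otimes V_m$, where $V_{\ell^j}$ is the space of functions on $\F_\ell^j$, and $Q$ is generated by the translations and the multiplications by characters. We have
\[A_U=\bigl((Q\rtimes\Sp(U))\circ G_m\bigr)\rtimes E.\]
For $\Sp(U)$ we take the derived subgroup of the centraliser of $v\mapsto-v$ in $\mathrm N_{G_{\ell^j}}(Q)$. This is a complement because $\Sp_{2j}(\ell)$ is perfect with trivial Schur multiplier for $\ell\geq5$. The determinant is trivial on $Q\rtimes\Sp(U)$. The group $E$ acts on it by similitudes, through its action $E\to\F_\ell^\times$ on $C[\ell]$.

Apply Lemma \ref{crapo} to the radical of each member of $\cA_n^0$. This gives
\[\Lambda(\cA^0_n)=\Lambda(\cA^{\mathrm s}_n)+\sum_{U\neq1\text{ non-degenerate}}\mu(U)\,\Lambda(\cA^{\mathrm s}_m).\]
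The category of the term indexed by $j$ is the product of a factor for $Q\rtimes\Sp(U)$ and the factor $[\Lambda(\cA^{\mathrm s}_m)]=\Cus_m$, restricted to the objects whose characters on $C[\ell]$ agree. An element $\eta\in\hC$ acts as $\eta^{\ell^j}$ on the second factor. The value of $\rho$ is the product of the two values divided by $\ell$, and $s$ is given by Lemma \ref{blocks}(b).

Over the trivial character of $C[\ell]$, the first factor has class $tN_j=0$ by Corollary \ref{symp}. No obstruction classes intervene, since $E$ acts through a cyclic group.

Now fix a non-trivial character of $C[\ell]$. Its stabiliser in $\Gamma$ acts trivially on the first factor. By the Weil representation that factor has class $t^{j+1}B_j$. So only $j=1$ survives. It contributes the negative of the part $\Cus_m^*$ of $\Cus_m$ on which $C[\ell]$ acts non-trivially, with $\rho$ multiplied by $\ell$. Here $n=\ell m$.

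It remains to identify this part with the complement of $\Reg_n$ in $\Cus_n$. Both are untwisted by Lemma \ref{untwisted}. Suppose that $\theta\in\Irr(T_n)$ has degree $n$ and that $\theta_{\ell'}$ does not. Then $\theta_\ell$ has degree $\ell^k$, so it is faithful on the cyclic group $(T_n)_\ell$ of order $\ell^{a+k}$. Also $\theta_{\ell'}$ is the composite of the norm with some $\xi\in\Irr(T_m)$. The restriction $\theta'=\theta|_{T_m}$ has degree $m$, faithful $\ell$-part, and $\ell'$-part $\xi^\ell$. Conversely, such a $\theta'$ determines $\xi$. It arises from exactly $\ell$ characters $\theta$, which form one orbit under $\theta\mapsto\theta^{(\eps q)^m}$.

So restriction is a bijection on orbits. It commutes with $E$, turns $\eta$ into $\eta^\ell$, and preserves $\nu$. It preserves $s$ by Lemma \ref{blocks}(b). By \eqref{hook}, $\rho$ is $n(q-\eps)$ on both sides.
\end{proof}

\subsection{Subgroups with $\pi\neq0$}
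\begin{prop}\label{A1}
We have $[\Lambda(\cA^1_n)]=0$ if $\ell\mid n$, and $[\Lambda(\cA^1_n)]=\Reg_n$ otherwise.
\end{prop}
\begin{proof}
If $g^\ell\in C\setminus C^\ell$, then $g$ generates a field $\F'$ of degree $\ell$ over $\F$. So $\cA^1_n=\cA^0_n$ if $\ell\nmid n$. Let $n=\ell m$. The subgroups of order $\ell$ with $\pi\neq0$ form one $G$-orbit. To describe one of them, identify $V_n$ with $(\F')^m$ by means of a basis $(b_i)$ of $\F'/\F$ that is orthonormal for the bilinear or Hermitian trace form. Let $g$ generate $(T_\ell)_\ell$, and put $L=\mathrm C_G(g)=\GL_m(\eps q^\ell)$.

The stabiliser of $\langle g\rangle C$ in $A$ is $L\rtimes E'$, where $E'$ is the group of field and graph automorphisms of $L$. The kernel of $E'\to E$ is generated by a generator $h$ of $\mathrm{Gal}(\F'/\F)$. We can arrange that $E'\leq S\rtimes E$. Indeed, $\det(h^i(b_j))$ is fixed by $h$ as $\ell$ is odd. It is $\pm1$ if $\eps=1$ and lies in $C$ if $\eps=-1$. After rescaling $b_1$ it is $1$, and then the matrix expressing $(b_i^p)$ in terms of $(b_i)$ has determinant $1$.

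Apply Lemma \ref{crapo} to $K=\ker\pi$ in each $U\in\cA_n^1\setminus\cA_n^0$. This produces a line, which we take to be generated by $gC$, and a subgroup $K$ of $L\langle h\rangle/C$ with $\pi=0$. The non-trivial $K\leq L/C$ form the poset $\cA^0(L)$. For the other $K$, apply the lemma to $K_0=K\cap L/C$. By Lang's theorem the complementary line is $L$-conjugate to $\langle hC\rangle$. The two lines have stabiliser $\langle g\rangle G_m\rtimes E'$. The group $K_0$ lies in $\langle gC\rangle\times G_m/C$. Since $\pi(K_0)=0$, it is determined by its projection to $G_m/C$, which is an arbitrary elementary abelian subgroup. Therefore
\begin{equation}\label{field}
[\Lambda(\cA^1_n)]=\Reg_n-\Phi\bigl(\Reg(L)\bigr)+\Phi\Psi\bigl([\Lambda(\cA^1_m)]\bigr),
\end{equation}
where we have used Proposition \ref{A0} for $G$ and for $L$. The operation $\Psi$ extends central characters from $C$ to $\langle g\rangle C$ in all ways, and multiplies $\rho$ by $\ell$. The operation $\Phi$ takes the $\langle h\rangle$-equivariant objects in a category with an action of $\hC\rtimes E'$. It multiplies $\rho$ by $\ell$ over the simple objects fixed by $h$, and leaves $\rho$ unchanged over the others. Both operations are additive. The block labels in the last two terms are given by parts (a) and (b) of Lemma \ref{blocks}, the latter with $Q=\langle g,h\rangle$ and $Q_0=\langle g^\ell,h\rangle$.

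The simple objects of $\Reg(L)$ come from characters $\theta$ of $T_n$ of two kinds: either $\theta_{\ell'}$ has degree $n$, or it has degree $m$ and $\ell\nmid m$. On those of the first kind $h$ acts freely. So $\Phi$ turns them into an untwisted category with the same labelled $\Gamma$-set as $\Reg_n$. If $\ell\mid m$, there is no second kind, and \eqref{field} vanishes by induction.

If $\ell\nmid m$, then $[\Lambda(\cA^1_m)]=\Reg_m$ and $(T_n)_\ell=\langle g\rangle$. The map $\theta\mapsto(\theta|_{\langle g\rangle C},\theta|_{T_m})$ is a $(\hC\rtimes E')$-equivariant bijection from the objects of the second kind to the simple objects of $\Psi(\Reg_m)$. It preserves labels, as in the previous proof. Both categories are untwisted by Lemma \ref{untwisted}, since extending a central character does not change an obstruction class. So they are equivalent, and \eqref{field} vanishes again.
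\end{proof}

\section{Proofs of the main theorems}\label{s6}
It remains to impose the determinant condition on the subgroups, and then to treat block induction.

\begin{proof}[Proof of Theorem \ref{B}]
The $\ell$-subgroups of $S$ containing $\mathrm O_\ell(S)$ correspond to those of $SC/C$. Let $\cA_S$ be the poset of non-trivial elementary abelian $\ell$-subgroups of $SC/C$. By \cite{TW} we have $\Omega^+-\Omega^-=\Lambda(\cA_S)$ in the Burnside ring of $A$.

Let $g$ be an $\ell$-element whose image in $G/C$ has order $\ell$. The image lies in $SC/C$ exactly when $\det g\in C^n$. If $\pi(gC)\neq0$, then $g^\ell$ generates $C_\ell$ and $\det g=(g^\ell)^{n/\ell}$. So the condition holds exactly when $k>a$. If $\pi(gC)=0$, we may assume that $g^\ell=1$. The condition then always holds if $k<a$, and it means $\det g=1$ if $k\geq a$.

Put $\cA=\cA^1_n$ if $k>a$, and $\cA=\cA^0_n$ otherwise. If $k<a$, then $\cA_S=\cA$. Suppose that $k\geq a$, and let $U\in\cA\setminus\cA_S$. Then $U$ is generated by images of elements $g$ with $g^\ell=1$ and $\det g\neq1$. Such a $g$ is central in the preimage of $U$, since otherwise all its eigenvalues would have the same multiplicity. Hence $U\in\cA_n^{\mathrm s}$, and
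\[\Lambda(\cA_S)=\Lambda(\cA)-\Lambda(\cA_n^{\mathrm s})+\Lambda(\cA_n^{\mathrm s}\cap\cA_S).\]
A non-trivial decomposition $D$ refines the eigenspace decomposition of some member of $\cA^{\mathrm s}_n\cap\cA_S$, unless it has two parts of dimensions prime to $\ell$. Let $\cD_2$ be the set of these exceptions. The fibre theorem and Proposition \ref{split} give
\[[\Lambda(\cA_n^{\mathrm s}\cap\cA_S)]=\Cus_n+\sum_{D\in\cD_2/G}\Cus(D).\]
Together with \eqref{As} and Propositions \ref{A0} and \ref{A1}, this yields
\[[\Omega^+]-[\Omega^-]=\begin{cases}\Reg_n&\text{if }k<a,\\ \Reg_n+\sum_{D\in\cD_2/G}\Cus(D)&\text{if }k=a,\\ \sum_{D\in\cD_2/G}\Cus(D)&\text{if }k>a.\end{cases}\]

A block of $G$ that labels an object of $\Reg_n$ has defect group $(T_n)_\ell$. This meets $S$ in a group of order $\ell^k$, which is $\mathrm O_\ell(S)$ when $k\leq a$. For $D\in\cD_2$ the dimensions $m_1,m_2$ are distinct, since $\ell\mid n$. So the blocks labelling $\Cus(D)$ have defect group $(T_{m_1}\times T_{m_2})_\ell$. This meets $S$ in a group of order $\ell^a$, which is $\mathrm O_\ell(S)$ when $k\geq a$. Thus no block on the right-hand side covers a member of $\mathcal B$, and Lemma \ref{descent} applies.
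\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(a)}]
Fix a value of $\rho$ and a character of $\mathrm Z(S)$. Conjugation by $G$ preserves both, so the corresponding alternating count is the same for all blocks in the $G$-orbit of $B$. By Theorem \ref{B} the sum of these counts is zero.
\end{proof}

The last proof uses Dade's ramification group \cite{Dad73}, in the manner of \cite[\S2]{BS}.

\begin{proof}[Proof of Theorem \ref{A}\textup{(b)}]
For $S\leq J\leq G$, the group $\Irr(J/S)_{\ell'}$ is transitive on the blocks of $J$ covering $B$, and likewise for $G/J$. The hypothesis therefore forces these actions to be regular, and all these blocks to be $G$-stable. Here we use that the defect groups of blocks of $G$ map onto $(G/S)_\ell$. In particular the bijection of Theorem \ref{B} restricts to $\cC^+(B)\to\cC^-(B)$.

Let $(\sigma_1,\psi_1)$ and $(\sigma_2,\psi_2)$ correspond. Let $X\leq A$ be the common stabiliser of their $S$-classes, put $H_i=X_{\sigma_i}$, and let $Q_i$ be the last term of $\sigma_i$. The equivalence in Lemma \ref{descent} provides projective representations $\mathcal P_i$ of $H_i$, associated with $\psi_i$, that have the same factor set $\alpha$ on $X/S$. We may assume that the values of $\alpha$ are roots of unity. For $S\leq J\leq X$ we get bijections $\phi_1\mapsto\phi_2$ between the sets $\Irr(J\cap H_i\mid\psi_i)$. For $J=X\cap G$ this is, under the Clifford correspondence, the bijection of simple objects of $[\Omega^\pm]$. Since it preserves $\nu$, the $\mathcal P_i$ give the same scalars on $\mathrm C_X(S)=C$. The defect groups of $\bl(\psi_i)$ contain $Q_i$, so their centralisers in $X$ lie in $H_i$. By \cite[Definition 3.6]{Sp17} it remains to arrange that $\bl(\phi_1)^J=\bl(\phi_2)^J$ for all $J$.

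Let $e$ be the idempotent of $B$ over $\overline\F_\ell$, and consider the $X/S$-graded algebra $\mathcal E=(\overline\F_\ell Xe)^S$. For a homogeneous $c\in\mathcal E$, the element $\Br_{Q_i}(c)$ is a combination of $S_{\sigma_i}$-orbit sums in $H_i$. Each orbit sum acts through $\mathcal P_i$ by an algebraic integer. Reducing these scalars defines graded algebra homomorphisms $\lambda_i\colon\mathcal E\to(\overline\F_\ell)_\alpha[X/S]$. The central character of $\bl(\phi_i)^J$ is that of $\bl(\phi_i)$ composed with $\Br_{Q_i}$. So it suffices to achieve $\lambda_1=\lambda_2$.

The identity component of $\mathcal E$ is local. Hence every homogeneous element is nilpotent or a unit, and the degrees of the units form a subgroup $X[B]/S$. It follows that $\lambda_2=\zeta\lambda_1$ for a character $\zeta$ of $X[B]/S$ of $\ell'$-order.

Take $J=X\cap G$, and extend the restriction of $\zeta$ to an $\ell'$-character $\widetilde\zeta$ of the cyclic group $J/S$. Then $\bl(\phi_2)^J=\widetilde\zeta\cdot\bl(\phi_1)^J$. Both blocks are $G$-stable, and they are covered by the same block of $G$ because $s$ is preserved. So they are equal, and regularity gives $\widetilde\zeta=1$. Thus $\zeta$ is trivial on $X[B]\cap G$, and it extends to the abelian group $X/(X\cap G)$. Multiplying $\mathcal P_2$ by the inverse of this extension gives $\lambda_1=\lambda_2$, and changes neither $\alpha$ nor the scalars on $C$.

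This proves the conjecture for the overgroup $A$. As $A$ induces all automorphisms of $S$, it follows for every overgroup by \cite[Theorem 5.3]{Sp17}.
\end{proof}

\end{document}
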